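\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage{hyperref}

\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\PGW}{\mathrm{PGW}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\newcommand{\equidist}{\stackrel{d}{=}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A short proof of the phase transition for parking on a random tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fl{\alpha n}$ cars arrive at independent uniform vertices of a uniform rooted labelled tree on $n$ vertices, and let each drive towards the root until it finds a free vertex. Lackner and Panholzer showed that the probability that every car parks tends to $\sqrt{1-2\alpha}/(1-\alpha)$ if $\alpha\le 1/2$, and to $0$ otherwise. Goldschmidt and Przykucki explained this by finding the law of the number $X$ of cars which visit the root of a critical Poisson Galton--Watson tree; its mean jumps from $1$ to $\infty$ at $\alpha=1/2$. We give short, self-contained proofs of these results. The law of $X$, in both phases, follows from the convexity of its generating function, one Taylor expansion and Rolle's theorem. The passage to finite trees rests on the fact that the sequence $e^{-n}n^n/n!$ is decreasing.
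\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a finite rooted tree in which every vertex has room for one car. Cars arrive in turn, each at some vertex, and drive towards the root. A car stops at the first free vertex that it visits, and leaves the tree if there is none. When the tree is a path rooted at one end, this is the model of hashing introduced by Konheim and Weiss~\cite{KW}. Their enumeration shows that, for $0<\alpha<1$, if $\fl{\alpha n}$ cars arrive independently and uniformly on a path with $n$ vertices, then they all park with probability tending to $(1-\alpha)e^\alpha$.

Lackner and Panholzer~\cite{LP} discovered that a random tree can accommodate only half as many cars as it has vertices. Let $T_n$ be a uniform random rooted tree on $[n]=\{1,\dots,n\}$, and define the continuous function
\[
\theta(\alpha)=\begin{cases}
\dfrac{\sqrt{1-2\alpha}}{1-\alpha} & \text{if } 0\le\alpha\le 1/2,\\[2mm]
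0 & \text{if } \alpha>1/2.
\end{cases}
\]

\begin{thm}\label{thm:finite}
Let $\alpha\ge0$, and let $A_{n,\alpha}$ be the event that $\fl{\alpha n}$ cars, arriving at independent uniform vertices of $T_n$, all park. Then $\Prob{A_{n,\alpha}}\to\theta(\alpha)$ as $n\to\infty$.
\end{thm}

The proof in \cite{LP} is by analytic combinatorics, and also gives finer asymptotics which we do not pursue. Goldschmidt and Przykucki~\cite{GP} deduced Theorem~\ref{thm:finite} from their two main results, Theorems~\ref{thm:GW} and~\ref{thm:infinite} below, which concern Galton--Watson trees. They obtain Theorem~\ref{thm:GW} by tracking two branches of the Lambert W-function through more than a dozen intermediate statements, and they return to $T_n$ by means of the increasing coupling of Luczak and Winkler~\cite{LW}. Chen and Goldschmidt~\cite{CG} treat plane trees in the same way. Curien and H\'enard~\cite{CH} handle general offspring and arrival laws, using a differential equation for the mean flux of cars together with local limit estimates for conditioned trees. Contat and Curien~\cite{CC} couple parking on $T_n$ with a frozen Erd\H{o}s--R\'enyi process, and recover the results of \cite{LP} from this coupling and the enumeration of forests.

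Our purpose is to prove all three theorems briefly. We keep the framework of \cite{GP}, namely a distributional equation and a random walk along a spine, and replace its two long arguments. First, we divide into cases according to whether the mean number of cars visiting the root exceeds $1$, instead of according to the value of $\alpha$. The correct branch of the W-function is then known from the outset, and the threshold $1/2$ comes out at the end. Second, we obtain $T_n$ from the infinite tree by conditioning on a renewal, and compare the two by a one-line inequality. Nothing is quoted from the literature on parking, and every result that we do use is a textbook one.

\subsection{The limiting model}

Let $\Po(\alpha)$ denote the Poisson law of mean $\alpha$, and $\PGW(1)$ the law of a Galton--Watson tree with $\Po(1)$ offspring; such a tree is almost surely finite. Take independent $\PGW(1)$ trees $\tau_1,\tau_2,\dots$, which we call \emph{bushes}, and make the root of $\tau_{i+1}$ a child of the root of $\tau_i$ for each $i$. The result is an infinite tree $T$, known as the $\PGW(1)$ tree conditioned on non-extinction. Write $T^{(k)}$ for the subtree formed by the first $k$ bushes. Each vertex receives an independent $\Po(\alpha)$ number of cars.

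In a finite tree, every visitor to a vertex except the first moves on to its parent. By induction from the leaves, the number of visitors to each vertex therefore does not depend on the order of arrival. Let $X_i$ be the number of cars which visit the root of $\tau_i$ when this bush is considered alone. The $X_i$ are i.i.d.\ copies of a finite random variable $X$, and the branching property gives
\begin{equation}\label{eq:rde}
X\equidist P+\sum_{i=1}^N (X_i-1)^+,
\end{equation}
where $P\sim\Po(\alpha)$ and $N\sim\Po(1)$ are independent of each other and of the $X_i$.

Set $S_0=0$ and $S_k=\sum_{i=1}^k(X_i-1)$. The number of cars which leave $T^{(k)}$ is $\max_{0\le j\le k}S_j$. Indeed, by induction applied to $\tau_2,\dots,\tau_k$, the root has $X_1+\max_{1\le j\le k}(S_j-S_1)$ visitors, and it remains to subtract $1$ and take the positive part. So, with
\[
\sigma=\inf\{k\ge 1:S_k>0\},
\]
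all cars park on $T^{(k)}$ if and only if $\sigma>k$. On $T$ we park the cars one bush after another, so the event that they all park is $A_\alpha=\{\sigma=\infty\}$, as in \cite{GP}.

\subsection{The finite tree inside the limit}

Let $N_k$ be the number of vertices of $T^{(k)}$, with $N_0=0$. Let $R_n$ be the event that $N_k=n$ for some $k\ge0$, write $K$ for this value of $k$, and put $r_n=\Prob{R_n}$, so that $r_0=1$. The next lemma is a well-known probabilistic form of the decomposition of a tree along a path used by Joyal~\cite{Joyal}; see also \cite{AP}.

\begin{lemma}\label{lem:renewal}
For $n\ge1$ we have $r_n=e^{-n}n^n/n!$ and $\Prob{N_1=n}=r_n/n$. Conditionally on $R_n$, the tree $T^{(K)}$, labelled uniformly at random by $[n]$, has the law of $T_n$.
\end{lemma}

\begin{proof}
On $R_n$, label $T^{(K)}$ at random and mark the root of $\tau_K$. Fix a rooted tree $t$ on $[n]$ and a vertex $v$. Deleting the edges of the path from the root to $v$ cuts $t$ into a sequence of bushes; let $d_w$ be the number of children of $w$ in its own bush. The children can be ordered in $\prod_w d_w!$ ways, and each resulting sequence of ordered labelled bushes occurs with probability $\frac1{n!}\prod_w (e^{-1}/d_w!)$. So the probability that $R_n$ occurs with outcome $(t,v)$ is $e^{-n}/n!$, whatever $(t,v)$ is. By Cayley's formula there are $n^n$ such pairs, and $n^{n-1}$ of them have $v$ at the root, which corresponds to $N_1=n$.
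\end{proof}

The sequence $(r_n)_{n\ge0}$ is decreasing, since $r_1=1/e$ and $r_{n+1}/r_n=(1+1/n)^n/e$ for $n\ge1$. Now let $B$ be any event determined by the first $L$ bushes and their cars. On $R_n$, the conditions $K\ge L$ and $N_L\le n$ are the same, and the Markov property at time $L$ gives
\begin{equation}\label{eq:compare}
\Prob{B,\ K\ge L\mid R_n}
=\E{\frac{r_{n-N_L}}{r_n}\,;\ B,\ N_L\le n}
\ge \Prob{B}-\Prob{N_L>n}.
\end{equation}
This is the only comparison between $T_n$ and $T$ that we shall need. (For local convergence of $T_n$ to $T$ see Grimmett~\cite{Grimmett}, and for total variation approximations of a related kind see Kersting~\cite{Kersting}.)

\subsection{Main results}

Write $G(s)=\E{s^X}$ and $p=\Prob{X=0}$. For $z\in[-1/e,0)$, let $W_{-1}(z)\le-1$ and $W_0(z)\ge-1$ be the real solutions $w$ of $we^w=z$; these are the two real branches of the Lambert W-function. The following statements are Theorems 1.2 and 1.3 of \cite{GP}, except that the first is given there only for $\alpha<1$.

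\begin{thm}\label{thm:GW}
Let $\alpha>0$ and, for $0<s\le1$, put
\[
z(s)=-\frac1s\exp\left(\alpha s-\alpha-1+(1-s^{-1})p\right).
\]
\begin{enumerate}
\item If $\alpha\le1/2$, then $p=1-\alpha$, $\E{X}=1-\sqrt{1-2\alpha}$, and $G(s)=-sW_{-1}(z(s))$ for $0<s\le 1$.
\item If $\alpha>1/2$, then $1-\alpha<p<\frac1{4\alpha}$ and $\E{X}=\infty$. The number $s_p=\frac{1-\sqrt{1-4p\alpha}}{2\alpha}$ lies in $(0,1)$ and satisfies
\begin{equation}\label{eq:sp}
s_p^{-1}\exp\left(\alpha s_p-\alpha+(1-s_p^{-1})p\right)=1.
\end{equation}
Moreover, $G(s)=-sW_{-1}(z(s))$ for $0<s\le s_p$, and $G(s)=-sW_0(z(s))$ for $s_p<s\le1$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:infinite}
For every $\alpha\ge0$ we have $\Prob{A_\alpha}=\theta(\alpha)$.
\end{thm}

The equation which yields Theorem~\ref{thm:GW} will also give us a tail bound.

\begin{lemma}\label{lem:tail}
If $0<\alpha<1/2$, then there is $\rho<1$ such that $\Prob{S_k>0}\le\rho^k$ for all $k\ge1$.
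\end{lemma}

We first deduce Theorems~\ref{thm:infinite} and~\ref{thm:finite} from Theorem~\ref{thm:GW} and Lemma~\ref{lem:tail}. Both are trivial when $\alpha=0$, so assume $\alpha>0$. For any random variable $Z$ with values in $\{0,1,\dots,\infty\}$ and any $0<s<1$, we have (with $s^\infty=0$)
\begin{equation}\label{eq:shift}
\E{s^{(Z-1)^+}}=s^{-1}\E{s^Z}-(s^{-1}-1)\Prob{Z=0}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
If $\alpha>1/2$ then $\E{X}=\infty$, so $S_k\to\infty$ almost surely and $\Prob{A_\alpha}=0$. For $\alpha\le1/2$ we use the classical Pollaczek--Khinchine calculation from queueing theory. Let $M=\sup_{k\ge0}S_k$, so that $A_\alpha=\{M=0\}$. We have $M=(X_1+M'-1)^+$, where $M'$ is a copy of $M$ independent of $X_1$. Taking $Z=X_1+M'$ in \eqref{eq:shift} and rearranging gives
\[
p\,\Prob{A_\alpha}=\E{s^M}\frac{G(s)-s}{1-s}
\longrightarrow \Prob{M<\infty}(1-\E{X})\qquad\text{as } s\uparrow1.
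\]
Here $p=1-\alpha$ and $1-\E{X}=\sqrt{1-2\alpha}$. The limit is $0$ if $\alpha=1/2$, while if $\alpha<1/2$ then $M<\infty$ almost surely by the strong law of large numbers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\pi_n(m)$ be the probability that $m$ independent uniform cars all park on $T_n$, and let $\Pi_n(\alpha)$ be the same probability for a $\Po(\alpha n)$ number of cars. In the latter case the vertices receive independent $\Po(\alpha)$ numbers of cars, so Lemma~\ref{lem:renewal} gives
\[
\Pi_n(\alpha)=\Prob{\sigma>K\mid R_n}.
\]

We first show that $\Pi_n(\alpha)\to\theta(\alpha)$ when $0<\alpha<1/2$. Take $L=\lceil n^{1/4}\rceil$. By Stirling's formula $r_n\sim(2\pi n)^{-1/2}$, so Lemma~\ref{lem:renewal} gives $\Prob{N_1>x}=O(x^{-1/2})$, and
\[
\varepsilon_n:=\Prob{N_L>n}\le L\,\Prob{N_1>n/L}=O(n^{-1/8}).
\]
Applying \eqref{eq:compare} to the events $\{\sigma\le L\}$ and $\{\sigma>L\}$ in turn, we obtain
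\begin{align*}
1-\Pi_n(\alpha)&\ge\Prob{\sigma\le L,\ K\ge L\mid R_n}\ge\Prob{\sigma\le L}-\varepsilon_n,\\
\Pi_n(\alpha)&\ge\Prob{\sigma>L\mid R_n}-\Prob{L<\sigma<\infty\mid R_n}
\ge\Prob{\sigma>L}-\varepsilon_n-\frac1{r_n}\sum_{k>L}\rho^k,
\end{align*}
where the last step uses Lemma~\ref{lem:tail}. By Theorem~\ref{thm:infinite}, the right-hand sides tend to $1-\theta(\alpha)$ and $\theta(\alpha)$ respectively. This proves the claim.

Now let $\alpha>0$ be arbitrary. Since $\pi_n(m)$ is non-increasing in $m$, the weak law of large numbers for the Poisson distribution shows that, whenever $0<\beta<\alpha<\gamma$,
\[
\Pi_n(\gamma)-o(1)\le\pi_n(\fl{\alpha n})\le\Pi_n(\beta)+o(1).
\]
Letting $n\to\infty$ and then $\beta\uparrow\min\{\alpha,1/2\}$, we get $\limsup\Prob{A_{n,\alpha}}\le\theta(\alpha)$. This suffices if $\alpha\ge1/2$. If $\alpha<1/2$, letting $\gamma\downarrow\alpha$ gives the matching lower bound.
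\end{proof}

It remains to prove Theorem~\ref{thm:GW} and Lemma~\ref{lem:tail}, which we do in Section~\ref{sec:GW}. Section~\ref{sec:gen} shows that the argument for $\E{X}$ extends to other arrival distributions.

\section{Parking on a critical Poisson Galton--Watson tree}\label{sec:GW}

We start, as in \cite{GP}, by reading off the consequences of \eqref{eq:rde}. Clearly $p\ge\Prob{P=N=0}>0$. Taking expectations gives $\E{X}=\alpha+\E{X}-(1-p)$, so
\begin{equation}\label{eq:mean}
\E{X}<\infty\quad\Longrightarrow\quad p=1-\alpha.
\end{equation}
Taking generating functions gives $\log G(s)=\alpha(s-1)+\E{s^{(X-1)^+}}-1$. We rewrite this in terms of $u(s)=G(s)/s$. By \eqref{eq:shift}, it becomes
\begin{equation}\label{eq:key}
\psi(u(s))=\phi(s),\qquad 0<s\le1,
\end{equation}
where
\[
\psi(x)=x-1-\log x\qquad\text{and}\qquad \phi(s)=\log s+\alpha(1-s)+p(s^{-1}-1).
\]
Note that $\psi\ge0$, that $\psi(x)\sim(x-1)^2/2$ as $x\to1$, and that
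\begin{equation}\label{eq:derivative}
\phi(1)=0,\qquad \phi'(s)=-\frac{\alpha s^2-s+p}{s^2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:GW}]
Since $z(s)=-e^{-1-\phi(s)}$, equation \eqref{eq:key} says that $-u(s)e^{-u(s)}=z(s)$. Hence $G(s)=-sW_{-1}(z(s))$ wherever $G(s)\ge s$, and $G(s)=-sW_0(z(s))$ wherever $G(s)\le s$. The sign of $G(s)-s$ is familiar from the extinction criterion for branching processes: as $G$ is a probability generating function with $G(0)>0$, convexity leaves exactly two possibilities.

\smallskip
\noindent\textbf{Case $\E{X}\le1$.} Here $G(s)>s$ on $(0,1)$. By \eqref{eq:mean} we have $p=1-\alpha$, so $\phi'(1)=0$ and $\phi''(1)=2p-1=1-2\alpha$. Also $u(s)-1=(1-\E{X}+o(1))(1-s)$ as $s\uparrow1$. Dividing \eqref{eq:key} by $(1-s)^2/2$ and letting $s\uparrow1$, we find that
\[
(1-\E{X})^2=1-2\alpha.
\]
Thus $\alpha\le1/2$ and $\E{X}=1-\sqrt{1-2\alpha}$, and all the conclusions of (1) hold.

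\smallskip
\noindent\textbf{Case $1<\E{X}\le\infty$.} Here there is $q\in(0,1)$ with $G(q)=q$, such that $G(s)>s$ on $(0,q)$ and $G(s)<s$ on $(q,1)$. By \eqref{eq:key}, $\phi$ is non-negative on $(0,1]$ and vanishes at $q$, so $\phi'(q)=0$. Since $\phi(q)=\phi(1)$, Rolle's theorem provides a second zero $q'\in(q,1)$ of $\phi'$. By \eqref{eq:derivative},
\[
\alpha s^2-s+p=\alpha(s-q)(s-q').
\]
The sum of the roots is $1/\alpha=q+q'<2$, so $\alpha>1/2$. The roots are real and distinct, so $4p\alpha<1$, and the smaller one is $q=s_p$. The quadratic is positive at $s=1$, so $p>1-\alpha$, and then $\E{X}=\infty$ by \eqref{eq:mean}. Finally, \eqref{eq:sp} is the equation $\phi(q)=0$. Thus all the conclusions of (2) hold.

\smallskip
The first case forces $\alpha\le1/2$ and the second forces $\alpha>1/2$, so they are precisely the two cases of the theorem.
\end{proof}

The observation that the branches can meet inside $(0,1)$ only at a stationary point is already used in \cite{GP,CG}, and is in the spirit of the kernel method of enumerative combinatorics. The saving here comes from knowing in advance whether they meet, and which branch applies on each side.

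We remark that part (2) determines $p$ uniquely. Substituting $p=q(1-\alpha q)$ into $\phi(q)=0$ gives $\log q+(1-q)+\alpha(1-q)^2=0$, that is, $\alpha=\sum_{j\ge0}(1-q)^j/(j+2)$, and this series is strictly decreasing in $q$.

Contat~\cite{Contat} proved exponential tails for $X$ in a much more general subcritical model, by continuing the generating function past $1$ with Newton--Puiseux expansions, and noted that such bounds survive conditioning on the size of the tree. We borrow both ideas. In our setting the continuation needs only a square root.

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Since $\alpha<1/2$, both $\psi$ and $\phi$ have a double zero at $1$ with positive second derivative. So near $1$ we may write $\psi(x)=(x-1)^2f(x)^2$ and $\phi(s)=(1-s)^2g(s)^2$, with $f$ and $g$ analytic and positive. As $u(s)>1$ on $(0,1)$, equation \eqref{eq:key} gives
\[
(u(s)-1)f(u(s))=(1-s)g(s)
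\]
for all $s<1$ close enough to $1$. The map $x\mapsto(x-1)f(x)$ has non-zero derivative at $1$, and hence an analytic local inverse. Therefore $u$, and with it $G$, continues analytically to a neighbourhood of $1$. By Pringsheim's theorem \cite[Theorem IV.6]{FS}, a power series with non-negative coefficients and radius of convergence $1$ is singular at $1$. So $G$ has radius of convergence greater than $1$. Since $u(1)=1$ and $u'(1)=\E{X}-1<0$, there is $s>1$ with $\rho:=u(s)<1$. Markov's inequality now gives $\Prob{S_k>0}\le\E{s^{S_k}}=\rho^k$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:finite}, \ref{thm:GW} and~\ref{thm:infinite}.

\section{Generalisations}\label{sec:gen}

Goldschmidt and Przykucki conjectured a formula for $\E{X}$ under general offspring and arrival laws, and Curien and H\'enard~\cite{CH} proved it. For Poisson offspring, it follows from the same two cases as above.

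\begin{prop}
On a $\PGW(1)$ tree, let the arrivals be i.i.d.\ copies of a non-negative integer-valued random variable $P$ with mean $\alpha\in(0,1)$ and finite variance. Put $\Theta=(1-\alpha)^2-\E{P(P-1)}$. If $\Theta\ge0$ then $\E{X}=1-\sqrt\Theta$, and if $\Theta<0$ then $\E{X}=\infty$.
\end{prop}

\begin{proof}
Let $F(s)=\E{s^P}$. We still have $p>0$ and \eqref{eq:mean}, and \eqref{eq:key} holds with $\phi(s)=\log s-\log F(s)+p(s^{-1}-1)$. Thus $s^2\phi'(s)=\kappa(s)-p$, where $\kappa(s)=s-s^2F'(s)/F(s)$. Differentiating,
\[
\kappa'(s)=(1-a_s)^2-h_s,\qquad\text{where } a_s=\frac{sF'(s)}{F(s)}\text{ and } h_s=\frac{s^2F''(s)}{F(s)}.
\]
Here $a_s$ and $h_s$ are the means of $P$ and $P(P-1)$ when the law of $P$ is tilted by $s^P$. So $h_s$ is non-decreasing in $s$, and $a_s$ increases strictly to $a_1=\alpha<1$. Hence $\kappa$ is strictly concave on $(0,1]$, with $\kappa(1)=1-\alpha$ and $\kappa'(1)=\Theta$.

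If $\E{X}\le1$, then $p=1-\alpha$, so $\phi'(1)=0$ and $\phi''(1)=\Theta$, and as before $(1-\E{X})^2=\Theta$. If $\E{X}>1$, then as before $\phi'$ has two zeros in $(0,1)$, at both of which $\kappa$ equals $p$. Strict concavity gives $\Theta=\kappa'(1)<0$ and $1-\alpha=\kappa(1)<p$, so $\E{X}=\infty$ by \eqref{eq:mean}.
\end{proof}

We used the Poisson offspring law both to separate the variables in \eqref{eq:key} and to compute $r_n$. For other offspring laws we refer to \cite{CH,Contat}.

\begin{thebibliography}{99}

\bibitem{AP}
D.~Aldous and J.~Pitman.
\newblock Tree-valued Markov chains derived from Galton--Watson processes.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 34:637--686, 1998.

\bibitem{CG}
Q.~Chen and C.~Goldschmidt.
\newblock Parking on a random rooted plane tree.
\newblock {\em Bernoulli}, 27:93--106, 2021.

\bibitem{Contat}
A.~Contat.
\newblock Sharpness of the phase transition for parking on random trees.
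\newblock {\em Random Structures Algorithms}, 61, 2022. \texttt{arXiv:2012.00607}.

\bibitem{CC}
A.~Contat and N.~Curien.
\newblock Parking on Cayley trees and frozen Erd\H{o}s--R\'enyi.
\newblock {\em Ann. Probab.}, 51, 2023. \texttt{arXiv:2107.02116}.

\bibitem{CH}
N.~Curien and O.~H\'enard.
\newblock The phase transition for parking on Galton--Watson trees.
\newblock {\em Discrete Anal.}, Paper No.~1, 2022. \texttt{arXiv:1912.06012}.

\bibitem{FS}
P.~Flajolet and R.~Sedgewick.
\newblock {\em Analytic Combinatorics}.
\newblock Cambridge University Press, 2009.

\bibitem{GP}
C.~Goldschmidt and M.~Przykucki.
\newblock Parking on a random tree.
\newblock {\em Combin. Probab. Comput.}, 28:23--45, 2019. \texttt{arXiv:1610.08786}.

\bibitem{Grimmett}
G.~Grimmett.
\newblock Random labelled trees and their branching networks.
\newblock {\em J. Austral. Math. Soc.}, 30:229--237, 1980.

\bibitem{Joyal}
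A.~Joyal.
\newblock Une th\'eorie combinatoire des s\'eries formelles.
\newblock {\em Adv. Math.}, 42:1--82, 1981.

\bibitem{Kersting}
G.~Kersting.
\newblock On the height profile of a conditioned Galton--Watson tree.
\newblock Preprint, \texttt{arXiv:1101.3656}.

\bibitem{KW}
A.~Konheim and B.~Weiss.
\newblock An occupancy discipline and applications.
\newblock {\em SIAM J. Appl. Math.}, 14:1266--1274, 1966.

\bibitem{LP}
M.-L. Lackner and A.~Panholzer.
\newblock Parking functions for mappings.
\newblock {\em J. Combin. Theory Ser. A}, 142:1--28, 2016.

\bibitem{LW}
M.~Luczak and P.~Winkler.
\newblock Building uniformly random subtrees.
\newblock {\em Random Structures Algorithms}, 24:420--443, 2004.

\end{thebibliography}

\end{document}
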